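# Mobiles by gluing: a short proof of the Bouttier–Di Francesco–Guitter bijection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the bijection between pointed Eulerian planar maps and well-labeled mobiles, for arbitrary face valences. A mobile determines the faces of its map, and imposes a triangular system of equations on the way they are glued. This system has a unique solution, found from the largest label downwards. A second induction on labels, together with Euler's relation, shows that trees correspond exactly to planar maps labeled by distance. We then recover the usual description of the inverse by successors.

## 1. Preliminaries

### 1.1. Introduction

The enumeration of planar maps began with Tutte [1]. Cori and Vauquelin [2], and later Schaeffer [3], explained some of his formulas by coding maps with labeled trees. Bouttier, Di Francesco and Guitter [4] extended this coding to all Eulerian planar maps. Their trees, called mobiles, record the valence of every face and the distance from an origin to every vertex, and have become a basic tool in the study of random maps.

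### 1.2. Known proofs, aim of the paper

The proof in [4] has several parts. A separation argument shows that the graph built from a map has no cycle. A converse construction, by successors, is shown to be possible without crossings. One must then check that it yields an Eulerian map with the right distances, and that the two constructions undo each other in both orders. These last checks are written out for bipartite maps and omitted in the general case.

Chapuy [5] treats any genus, replacing the separation argument by the dual orientation of Chapuy, Marcus and Schaeffer [6]. For the inverse he refers to [4], as does the extension to blocked edges [7]. Bernardi and Chapuy [8] derive the bipartite case from a bijection for covered maps. Bernardi and Fusy [9] derive the general case from a master bijection for oriented hypermaps. The slices of Albenque and Bouttier [10] give a different coding of Eulerian maps.

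Our aim is a direct and complete proof of the general case. It needs no separation argument, no canonical orientation and no non-crossing matching, and there are no two constructions to compose. Bijectivity comes from solving equation (2.2) below, and planarity comes from the count (2.3).

Several ingredients are borrowed:

- The construction, and the counting of its vertices and edges, are from [4].
- Growing polygons around the vertices of a mobile and gluing their sides is done in [9], the closest earlier work. There the sides are paired by a parenthesis matching along the contour.
- Labelings with several local minima appear in [11, 12, 13].
- Arguments with permutations go back to [2], and our Section 3.2 is similar in spirit to those of [8].
- A construction proceeding label by label is used for non-orientable quadrangulations in [14].

To our knowledge, the triangular system and the proof built on it are new.

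We use only basic facts about maps [15]. A *map* is a connected graph drawn on a closed oriented surface so that its faces are discs, considered up to orientation-preserving homeomorphism. Equivalently, it is a connected, oriented gluing of polygons along pairs of sides. Its numbers of vertices, edges and faces satisfy $V-E+F=2-2g$, where $g\ge0$ is the genus, and it is *planar* if $g=0$. A *plane tree* is a tree with a cyclic order of the edges at each vertex. All maps and trees are finite and have at least one edge.

### 1.3. Plan of the paper

Section 2.1 recalls the construction and states the theorem. Sections 2.2 and 2.3 prove that the construction is a bijection. Section 3 identifies its inverse with the successor rule. Section 4 treats particular cases and higher genus, and Section 5 concludes.

## 2. Eulerian maps with prescribed face valences

### 2.1. From maps to mobiles

**Labels and sources:** A map is *Eulerian* if its faces are colored black and white, with one color on each side of every edge. Each edge is oriented so that its black face is on its right. We call *angle* a sector between two consecutive edges around a vertex. Turning counterclockwise around a vertex, one meets periodically

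$$\text{incoming edge},\quad\text{black angle},\quad\text{outgoing edge},\quad\text{white angle}.\tag{2.1}$$

A *labeled map* is an Eulerian map, of any genus, with integers on its vertices that increase by at most $1$ along each edge. An edge is *rising* if the increase is exactly $1$, and *slack* otherwise. A *source* is a vertex that no rising edge enters. A vertex of smallest label is a source, so there is always at least one.

An Eulerian map is *pointed* if it has a distinguished vertex $o$, the origin. We then label each vertex by the length of a shortest oriented path to it from $o$. Such paths exist, since an edge can be traveled backwards by going around one of its faces. The last edge of a shortest path is rising, so $o$ is the only source.

Conversely, suppose that a labeled map has a single source $o$, labeled $0$. Following rising edges backwards from a vertex labeled $n$ leads to $o$ in $n$ steps. No path from $o$ is shorter, since labels increase by at most $1$ per step. Hence *pointed Eulerian maps are the same as labeled maps with one source and smallest label $0$.*

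**Construction rules:** Given a labeled map $M$, put a vertex of the same color at the center of each face. Each edge $e$ of $M$ then produces one new edge.

- **(I)** If $e$ is rising, join the center of its white face to the head of $e$, through the white angle that $e$ bounds there.
- **(II)** If $e$ is slack, join the centers of its two faces across $e$. On each side of the new edge put a *flag*, carrying the label of the end of $e$ on that side.

Erase the edges of $M$ and its sources, which receive no new edge. We call $\Phi(M)$ the resulting graph, with its cyclic orders at the vertices.

**Mobiles:** A *mobile* (a generalized mobile in [4]) is a plane tree with black vertices, white vertices and vertices labeled by integers. Each edge either joins a white vertex to a labeled one, or joins a white vertex to a black one and carries an integer flag on each side. Reading the labels of flags and neighbors clockwise, we require the following.

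- **(P∘)** Around a white vertex, the second flag of an edge is at least the first. The label after a second flag is equal to it, and the label after a vertex labeled $n$ is $n-1$.
- **(P•)** Around a black vertex, the second flag of an edge is at most the first. The label after a second flag is at least as large as it.

A mobile is *well-labeled* if its vertex labels are positive, its flags are non-negative and some flag is $0$. By (P∘), a vertex label is never the smallest label. So this just says that the smallest label is $0$.

**Tiles:** A *tile* is a black or white polygon with labeled angles. Its sides are oriented clockwise if it is black and counterclockwise if it is white, and the label increases by at most $1$ along each side. The faces of a labeled map are tiles. Rules (I) and (II) turn a tile into a *star*, that is, a central vertex with its edges and the labels read around it.

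*This is a bijection from tiles to stars obeying (P∘) or (P•).* In a white star, attach to each edge a pair: $(n,n-1)$ if it leads to a vertex labeled $n$, and otherwise its two flags in clockwise order. Then (P∘) says exactly that these pairs are the (head, tail) labels of the successive sides of a white tile.

A black tile has at least one slack side, since its labels return to their initial value. Each slack side $m\to n$ gives an edge with flags $m\ge n$. Between a second flag $n$ and the next first flag $m'$, the tile consists of $m'-n\ge0$ rising sides. This is (P•), and it determines the tile.

Thus $\Phi(M)$ obeys (P∘) and (P•). It also carries the same set of labels as $M$, because every vertex is the head of an edge, and both rules record the label of the head.

> **Theorem** (Bouttier, Di Francesco, Guitter [4]). The mapping $\Phi$ is a bijection from pointed Eulerian planar maps to well-labeled mobiles. The vertices other than the origin become the labeled vertices, and their labels are their oriented distances from the origin. A white face of valence $k$ becomes a white vertex of degree $k$. A black face of valence $k$ becomes a black vertex with $\sum(1+m-n)=k$, the sum running over its edges, with flags $m\ge n$. The inverse of $\Phi$ is the successor rule of Section 3.1.

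The statements on distances and valences follow from the construction, since the total rise around a tile equals the total fall. Bijectivity will follow from two assertions.

**(1)** *Every mobile is $\Phi(M)$ for exactly one labeled map $M$, the genus and the number of sources being unrestricted.*

**(2)** *If $M$ is a labeled map of genus $g$ with $s$ sources, then $\Phi(M)$ is connected and has $2g+s-1$ independent cycles.*

### 2.2. Converse construction

We prove (1). Let $T$ be a mobile. If $\Phi(M)=T$, the faces of $M$ must be the tiles of the stars of $T$. Their slack sides must be glued in pairs as the flagged edges prescribe, and the flags ensure that the labels match. Make these gluings.

Only the rising sides remain. Let $B_n$ and $W_n$ be the sets of black and white sides $n-1\to n$. Completing the gluing means choosing bijections $\mu_n:B_n\to W_n$.

The sides in $W_n$ correspond to the edges of $T$ at vertices labeled $n$. These vertices, with their clockwise orders, are therefore the cycles of a permutation $\sigma_n$ of $W_n$. Name each rising edge of a completed gluing $M$ by its white side. By rule (I), we have $\Phi(M)=T$ if and only if the following holds for every $n$:

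**(C$_n$)** For each $w\in W_n$, the next rising edge entering the head of $w$, in clockwise order, is $\sigma_n(w)$.

Suppose that $\mu_k$ has been chosen for all $k>n$. The only unglued sides that touch an angle labeled $n$ are then those of $B_n$ and $W_n$, and they touch it by their heads.

Start from a side $b\in B_n$ and turn counterclockwise around its head, crossing glued sides, until an unglued side blocks the way. This must happen, because each step is reversible and the first angle cannot be re-entered through $b$. The blocking side is incoming, so by (2.1) it is white. Call it $\pi_n(b)\in W_n$. Turning clockwise from the sides of $W_n$ gives the inverse mapping. Hence $\pi_n:B_n\to W_n$ is a bijection, and it depends only on the gluings already made.

However the gluing is completed, the next rising edge entering the head of $\pi_n(b)$ clockwise is the one with black side $b$, namely $\mu_n(b)$. Condition (C$_n$) therefore reads

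$$\boxed{\ \mu_n=\sigma_n\circ\pi_n\ }\tag{2.2}$$

The right-hand side is a bijection $B_n\to W_n$ determined by the $\mu_k$ with $k>n$. Descending from the largest label, we find that exactly one gluing satisfies all the conditions (C$_n$). The resulting surface is connected, because $T$ is drawn on it and meets every face. This proves (1). ∎

### 2.3. Proof of the bijection

We now prove (2). We claim that the centers of the two faces along any edge $e$ of $M$ are connected in $\Phi(M)$. For a slack edge this is rule (II). For a rising edge we use descending induction on the label $n$ of its head $v$.

Turn counterclockwise around $v$ from $e$ to the next rising edge $e'$ entering $v$, possibly $e$ itself. By (2.1), we start in the black face of $e$ and end in the white face of $e'$. Each edge crossed is either slack or rising with head labeled $n+1$, so the centers of these two faces are connected. By rule (I), the white centers of $e'$ and $e$ are both joined to $v$. This proves the claim.

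Any two faces of $M$ are linked by a sequence of edge crossings, and every labeled vertex of $\Phi(M)$ is joined to a center. So $\Phi(M)$ is connected. It has $E$ edges and $F+V-s$ vertices, so its number of independent cycles is

$$E-(F+V-s)+1=2g+(s-1).\tag{2.3}$$

This proves (2). ∎

Both terms on the right of (2.3) are non-negative. Hence *$\Phi(M)$ is a tree if and only if $M$ is planar and has one source.* Together with (1), this shows that $\Phi$ is a bijection from planar labeled maps with one source to mobiles. It preserves the smallest label, so it restricts to a bijection from pointed Eulerian planar maps to well-labeled mobiles. ∎

## 3. The inverse in terms of successors

The bijection is now established. It remains to show that the inverse given by (2.2) is the one described in [4].

### 3.1. The successor rule

Let $T$ be a well-labeled mobile. A *corner* is a sector of $T$ at a labeled vertex, and carries the label of that vertex. We call *marks* the corners and the flags. They are met in a cyclic order during the clockwise *tour* of $T$, which leaves each vertex by the edge that follows clockwise the edge of arrival.

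The *target* of a flag labeled $n$ is $n$, and the target of a corner labeled $n$ is $n-1$. The *successor* of a mark with target $n\ge1$ is the first corner labeled $n$ that follows it in the tour. The successor of a mark with target $0$ is a new vertex $o$.

The rule is to join every mark to its successor by non-crossing arcs, and to merge the two arcs at each flagged edge into one edge. One then erases the edges of $T$ and its black and white vertices, each face keeping the color of the vertex it contained.

**(3)** *If $M$ is a pointed Eulerian planar map and $T=\Phi(M)$, then all successors exist, the arcs can be drawn, and the result is $M$.*

### 3.2. Following the tour

**Arcs:** Draw $M$ and $T$ together. Each slack edge is cut by $T$ into two arcs, each going from a flag to a vertex. By rule (I), each corner contains the head of exactly one rising edge, which we view as an arc from that corner to its tail.

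Thus $M$ consists of non-crossing arcs, one starting from each mark. Each arc ends at a vertex whose label is the target of its mark. If the target is $0$, that vertex is the origin. We must show that every other arc ends in the successor of its mark.

**Moves:** We record the progress of the tour by angles of $M$. A sector of $T$ at a white vertex lies between the edges produced by two consecutive sides, and we represent it by the angle between these sides. A sector at a black vertex contains a run of angles joined by rising sides, which we go through clockwise.

Consider an angle at a vertex $v$, and let $e'$ be the edge that follows it counterclockwise around $v$. By (2.1) and rules (I) and (II), the tour makes one of three moves.

- **(a)** If $e'$ is slack, it passes the flag of this end of $e'$ and reaches the next angle around $v$.
- **(b)** If $e'$ is rising and leaves $v$, it goes to the black angle at the head of $e'$.
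- **(c)** If $e'$ is rising and enters $v$, let $e$ be the next rising edge entering $v$ clockwise. The tour passes the corner containing the head of $e$, and reaches the white angle at the tail of $e$.

These moves have the following consequence.

**(∗)** *Let the arc from a mark $x$ end at a vertex $v$ labeled $n$. The tour leads from the angle just before this arc, counterclockwise around $v$, to the angle just after it. The angles and corners visited in between have labels greater than $n$, and the last mark passed is $x$.*

If $x$ is a flag, this is move (a). Otherwise the arc is a rising edge $e$ from $v$ to a vertex $u$ labeled $n+1$, and we use descending induction on $n$. Move (b) leads to the black angle at the head of $e$. By induction, the tour then turns counterclockwise around $u$ until it meets a rising edge entering $u$. Move (c) passes the corner $x$ and reaches the white angle at the tail of $e$. This proves (∗).

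**Proof of (3):** Let the arc from $x$ end at a vertex $v$ labeled $n\ge1$. By (∗), after passing $x$ the tour is at the angle just after this arc. It goes on turning around $v$, passing only corners with labels greater than $n$, until it meets a rising edge entering $v$. There is such an edge, since $v$ is not the origin. By (c), the tour then passes the corner of $v$ in which it has been turning. This corner contains the end of the arc, and it is the first corner labeled $n$ after $x$, as required.

So $M$ is a non-crossing drawing of the successor arcs, and there is no other. Indeed, cutting the sphere along $T$ leaves a disc, where non-crossing arcs with a common end must leave it in the order of their other ends. (To compare an arc to $o$ with the others at its corner, prolong it by a second arc at $o$, which has even degree.) This proves (3) and completes the proof of the theorem. ∎

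## 4. Particular cases and higher genus

### 4.1. Maps with even face valences

Since $\Phi$ records all face valences, it restricts to any class defined by them. This covers constellations, and also arbitrary maps once their edges are inflated into black faces of valence $2$. We detail the bipartite case, which is stated separately in [4].

Inflate the edges of a pointed bipartite planar map. Oriented distance becomes graph distance, and each black face has labels $k$ and $k+1$ for some $k$. It therefore gives a black leaf with these two flags. Conversely, if all black vertices of a well-labeled mobile are such leaves, then contracting the black faces gives a bipartite map.

Erase these leaves. What remains is a plane tree with white and labeled vertices, whose smallest label is $1$. Clockwise consecutive neighbors $n,m$ of a white vertex satisfy $m\ge n-1$. Each such tree arises exactly once, because (P∘) forces us to put back, between $n$ and $m$, the $m-n+1$ leaves with flags

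$$(n-1,n),\ (n,n+1),\ \dots,\ (m-1,m).$$

This is the bipartite bijection of [4], in which a face of valence $2k$ becomes a white vertex of degree $k$. Each black face has one rising side, so the arcs starting from corners suffice to rebuild the map.

### 4.2. Higher genus and several sources

The proof of (1) used only that $T$ is connected. So $\Phi$ is a bijection from all labeled maps to all maps whose vertices, edges and labels obey the local rules for mobiles. The faces of $\Phi(M)$ are the cycles of the tour, and the proof of (∗) did not use planarity.

In a given cycle, take an angle of smallest label, at a vertex $v$. By (∗) the tour turns around $v$. It cannot meet a rising edge entering $v$, since move (c) would lower the label. So $v$ is a source. Conversely, the tour started at a source closes after one turn around it, and all the other angles it visits have larger labels.

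The faces of $\Phi(M)$ thus correspond to the sources of $M$. The Euler characteristic of $\Phi(M)$ is $(F+V-s)-E+s=2-2g$, so $\Phi$ preserves the genus. For $s=1$ we recover the bijection of [5] between pointed Eulerian maps and one-face mobiles of the same genus.

## 5. Conclusion

The bijection rests on two facts. The cyclic orders at the labeled vertices of a mobile and the gluings of the rising sides determine each other through (2.2). The cycles of $\Phi(M)$ count the handles and the extra sources of $M$ through (2.3). We end with two remarks.

**Enumeration:** The recursion relations of [4] come from decomposing mobiles, so their derivation is unchanged. The uniqueness in Section 2.2 also shows that every automorphism of a mobile comes from one of its labeled map. The bijection therefore respects symmetry factors.

**Blocked edges:** The inequality between the two labels of a slack edge was used only in Section 2.1, to describe the stars and to identify labels with distances. In [7], some edges are blocked: shortest paths must avoid them, and their end labels are unconstrained. If these edges are treated as slack and their flagged edges are distinguished, the proofs of (1), (2) and (3) apply without change.
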